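\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\CN}{CN}
\numberwithin{equation}{section}

\title{A short proof of the Erd\H{o}s--F\"uredi conjecture\\ for 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Let $f_3(n)$ denote the largest size of a $3$-uniform hypergraph on $n$ vertices with no generalized $4$-cycle. F\"uredi, working on a problem of Erd\H{o}s, conjectured that $f_3(n)\le\binom n2$ for large $n$. Zhang recently established this for all $n$ by proving the stronger inequality $2|\Hh|\le|\partial\Hh|+|D(\Hh)|$, where $\partial\Hh$ is the shadow and $D(\Hh)$ is the set of pairs with a nonempty common link. We give a short, self-contained proof of this inequality. We keep Zhang's charges, but replace the classification of local configurations by one observation: a truncated form of the charge cannot increase when a vertex of degree at most two is deleted from a local graph.
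\end{abstract}

\section{Introduction}

In this paper, we give a short proof of Zhang's theorem~\cite{Zhang} on $3$-uniform hypergraphs without generalized $4$-cycles. An \emph{$r$-graph} is a family of $r$-element subsets, called edges, of a finite vertex set. Four distinct edges $A,B,C,D$ form a \emph{generalized $4$-cycle} if $A\cap B=C\cap D=\varnothing$ and $A\cup B=C\cup D$. We write $f_r(n)$ for the largest size of an $r$-graph on $n$ vertices in which no four edges do so.

For graphs the forbidden configuration is a cycle of length four, and $f_2(n)=(\frac12+o(1))n^{3/2}$ by the work of Erd\H{o}s, R\'enyi and S\'os~\cite{ERS} and of Brown~\cite{Brown}. Erd\H{o}s~\cite{Erdos} raised the question for $r\ge3$ in 1977. The order of magnitude was found by F\"uredi~\cite{Furedi}, whose bounds, valid for $n\ge2r$, are
\[
\binom{n-1}{r-1}+\left\lfloor\frac{n-1}r\right\rfloor\le f_r(n)<\frac72\binom n{r-1}.
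\]
He also observed that the triples lying inside the blocks of a Steiner system $S(2,5,n)$ contain no generalized $4$-cycle. There are $\binom n2$ such triples, and Hanani~\cite{Hanani} constructed these systems for all $n\ge5$ with $n\equiv1,5\pmod{20}$. F\"uredi expected his two constructions to be optimal.

\begin{conjecture}[Erd\H{o}s--F\"uredi]\label{conj:EF}
Fix $r\ge3$ and let $n$ be large enough. Then $f_r(n)\le\binom n2$ if $r=3$, and $f_r(n)=\binom{n-1}{r-1}+\lfloor\frac{n-1}r\rfloor$ if $r\ge4$.
\end{conjecture}

The constant $7/2$ was lowered asymptotically to $3$ by Mubayi and Verstra\"ete~\cite{MV}, and to $\min\{7/4,1+2/\sqrt r\}$ by Pikhurko and Verstra\"ete~\cite{PV}. Huang, Ma and Yang~\cite{HMY} then proved Conjecture~\ref{conj:EF} for $r\ge4$ and found the extremal hypergraphs.

For $r=3$, Mubayi~\cite{Mubayi} obtained the bound $\binom n2$ when the complete tripartite $3$-graph with parts of sizes $1,2,4$ is also forbidden, and Pikhurko and Verstra\"ete~\cite{PV} showed that $f_3(n)\le\frac{13}9\binom n2$. This last case was settled by Zhang~\cite{Zhang} in a stronger form. We abbreviate $\{a,b\}$ and $\{a,b,c\}$ to $ab$ and $abc$. In a $3$-graph $\Hh$, the \emph{common link} of a pair $xy$ is
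\[
\CN(xy)=\{ab: xab\in\Hh\text{ and }yab\in\Hh\}.
\]
Let $D(\Hh)$ be the set of pairs whose common link is nonempty, and let $\partial\Hh$ be the set of pairs that lie in some edge.

\begin{theorem}[Zhang~\cite{Zhang}]\label{thm:main}
If a $3$-graph $\Hh$ has no generalized $4$-cycle, then
\[
2|\Hh|\le|\partial\Hh|+|D(\Hh)|.
\]
\end{theorem}

Each term on the right is at most $\binom n2$. Together with the construction above, this gives the $3$-uniform case of the conjecture.

\begin{theorem}[Zhang~\cite{Zhang}]
The bound $f_3(n)\le\binom n2$ holds for all $n\ge1$, and it is attained if $n\ge5$ and $n\equiv1,5\pmod{20}$.
\end{theorem}

Our proof of Theorem~\ref{thm:main} assumes no earlier result, but it uses several ideas from~\cite{Zhang}. These are the charge of an edge and its expression through a tripartite local graph, the notion of a switch, inequality~\eqref{eq:P}, the estimate in Lemma~\ref{lem:not-rich}, and the plan of repairing deficits by transfers inside a triangular common link. Most of the work in~\cite{Zhang} goes into showing that the remaining local graphs have charge at least two. That argument labels the local graph by vertices of $\Hh$, uses the labels to restrict the switches, and estimates the possible configurations separately.

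The new ingredient is a truncation of the charge that makes this classification unnecessary. Zhang's deletions~\cite[Lemmas~2.1 and~2.4]{Zhang} apply to particular vertices. After truncation, \emph{every} vertex of degree at most two can be deleted, so the local graph can be peeled down to its $3$-core. No switch survives the peeling, and no labels are needed. The same deletion inequality also supplies the surplus for the transfers.

Section~\ref{sec:charges} defines the charges and proves the deletion inequality. Section~\ref{sec:estimates} uses it to bound the charge of each edge, and Section~\ref{sec:proof} carries out the transfers.

\section{Local charges}\label{sec:charges}

Fix a $3$-graph $\Hh$ with no generalized $4$-cycle. Disjoint pairs $ab,cd\in\CN(xy)$ would give the generalized $4$-cycle $xab,ycd,yab,xcd$. Hence any two members of a common link intersect.

A tripartite graph always comes with its parts $V_1,V_2,V_3$, which may be empty. We write $N(U)$ for the set of vertices having a neighbor in $U$, and a \emph{leaf} is a vertex of degree one. A \emph{switch} is a vertex with neighbors in both other parts. The graph is \emph{admissible} if every switch has degree two. Deleting vertices preserves admissibility.

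The \emph{local graph} $K_E$ of an edge $E\in\Hh$ has as its vertices the edges $F\in\Hh$ with $|E\cap F|=2$, divided into three parts according to the pair $E\cap F$. Vertices $F,G$ in different parts are adjacent if the symmetric difference $E\sd F\sd G$ belongs to $\Hh$. For example, if $E=abc$, then $abx$ and $acy$ are adjacent exactly when $x\ne y$ and $axy\in\Hh$.

\begin{lemma}\label{lem:local}
The following hold for each $E\in\Hh$.
\begin{enumerate}
\item[\textup{(a)}] Every vertex $F$ of $K_E$ satisfies $\deg_{K_E}F=|\CN(E\sd F)|-1=\deg_{K_F}E$.
\item[\textup{(b)}] The graph $K_E$ is admissible.
\item[\textup{(c)}] If $S$ is a switch of $K_E$ with neighbors $F$ and $G$, then $S\sd E\sd F$ is a switch of $K_F$ with neighbors $E$ and $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=abc$ and let $S=abx$ be a vertex of $K_E$. The common link $\CN(cx)$ contains $ab$, so each of its other members contains exactly one of $a,b$. By the definition of adjacency, the neighbors of $S$ are therefore the edges
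\begin{equation}\label{eq:neighbors}
p\cup\{c\},\qquad p\in\CN(cx)\setminus\{ab\}.
\end{equation}
This proves the first equality in (a), and the second follows by symmetry.

If $S$ is a switch, then $\CN(cx)$ has further members $ay$ and $bz$. They intersect, so $y=z$. This holds for every choice of the two members, and thus $\CN(cx)=\{ab,ay,by\}$, proving (b). For (c), we may take $F=acy$ and $G=bcy$. Then $S\sd E\sd F=axy$ is a vertex of $K_F$. By~\eqref{eq:neighbors} applied in $K_F$, its neighbors are $abc$ and $bcy$, which meet $F$ in different pairs.
\end{proof}

The \emph{charge} of a tripartite graph $K$ is
\[
\Phi(K)=\sum_{i=1}^3\frac1{|V_i|+1}+\sum_{v\in V(K)}\frac1{2(\deg v+1)}.
\]
We refer to the summands as \emph{part terms} and \emph{vertex terms}. Consider the sum of $\Phi(K_E)$ over all edges $E$. A pair lying in $k\ge1$ edges accounts for $k$ part terms, each equal to $1/k$. A pair $q$ with $|\CN(q)|=k\ge1$ equals $E\sd F$ for exactly $2k$ ordered pairs of edges $(E,F)$. By Lemma~\ref{lem:local}(a), it accounts for $2k$ vertex terms, each equal to $1/(2k)$. Consequently
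\begin{equation}\label{eq:total}
\sum_{E\in\Hh}\Phi(K_E)=|\partial\Hh|+|D(\Hh)|.
\end{equation}

In a bipartite graph with sides of sizes $a,b\ge0$, the vertex terms sum to at least
\begin{equation}\label{eq:P}
P(a,b):=\frac a{2(b+1)}+\frac b{2(a+1)}\ge1-\frac1{b+1}.
\end{equation}
The inequality holds because the difference is $\frac{(a-b)(a-b+1)}{2(a+1)(b+1)}$ and $a-b$ is an integer.

\begin{lemma}\label{lem:two}
If a tripartite graph $K$ has no switch and no edge between $V_2$ and $V_3$, then $\Phi(K)\ge2$.
\end{lemma}

\begin{proof}
The graph is the disjoint union of two bipartite graphs, one with $V_2$ as a side and one with $V_3$ as a side. By~\eqref{eq:P}, the vertex terms of each, together with the part term of that side, sum to at least $1$.
\end{proof}

We now define the \emph{truncated charge}
\[
\Psi(K)=\sum_{i=1}^3\min\left\{\frac23,\frac1{|V_i|+1}\right\}+\sum_{v\in V(K)}\min\left\{\frac16,\frac1{2(\deg v+1)}\right\}.
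\]
Only the terms of empty parts, isolated vertices and leaves have been lowered. The graph with no vertices has $\Psi=2$. For $d\ge3$, put
\[
\tau(d)=\frac1{12}-\frac1{d(d+1)},\qquad\text{so that}\quad0\le\tau(d)<\frac1{12}.
\]

\begin{lemma}\label{lem:delete}
If $v$ is a vertex of degree at most two in an admissible graph $K$, then
\[
\Psi(K)-\Psi(K-v)\ge\sum_u\tau(\deg_K u)\ge0,
\]
where the sum is over the neighbors $u$ of $v$ with $\deg_K u\ge3$.
\end{lemma}

\begin{proof}
Let $h$ be the size of the part containing $v$. The deletion removes the term $1/6$ of $v$. The term of a neighbor of degree $d$ is unchanged if $d\le2$, and rises by $\frac1{2d(d+1)}$ if $d\ge3$. In the latter case the neighbor is not a switch, so $h\ge d$.

If $h\le2$, there is no such neighbor, and the part term rises by exactly $1/6$. Thus $\Psi$ is unchanged. If $h\ge3$, then
\[
\Psi(K)-\Psi(K-v)=2\left(\frac1{12}-\frac1{2h(h+1)}\right)-\sum_u\frac1{2\deg_K u\,(\deg_K u+1)}.
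\]
The bracket is positive and the sum has at most two terms. Subtracting the term of $u$ from one copy of the bracket leaves at least $\tau(\deg_K u)$, since $h\ge\deg_K u$.
\end{proof}

\section{Local estimates}\label{sec:estimates}

This section concerns arbitrary admissible graphs and makes no use of $\Hh$. Call a tripartite graph \emph{rich} if $|N(V_i)|\ge2$ for $i=1,2,3$.

\begin{lemma}\label{lem:rich}
Every rich admissible graph $K$ satisfies $\Psi(K)\ge2$.
\end{lemma}

\begin{proof}
For $i\ne j$, let $V_{ij}$ consist of the nonisolated vertices of $V_i$ whose neighbors all lie in $V_j$. Joining all of $V_{ij}$ to all of $V_{ji}$ keeps the graph rich and admissible and does not increase $\Psi$. So we may assume that each of the three \emph{blocks} $V_{ij}\cup V_{ji}$ is complete bipartite. A block is \emph{large} if both its sides have at least three vertices.

All vertices outside the large blocks can be deleted one at a time, each having degree at most two when it is deleted. First delete the switches and isolated vertices, which leaves the disjoint union of the blocks. Then, in each block with a side of size at most two, delete the opposite side followed by that side. By Lemma~\ref{lem:delete}, $\Psi$ never increases during this process.

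If no block is large, the final graph has no vertices and $\Psi=2$. If two blocks are large, the final graph has $\Psi=\Phi\ge2$ by Lemma~\ref{lem:two}. If all three are large, the vertex terms of each sum to at least $3/4$ by~\eqref{eq:P}, and $\Psi>2$.

Suppose that $V_{12}\cup V_{21}$ is the only large block, and let $a\le b$ be the sizes of its sides. Let $R$ be the rest of $V_1\cup V_2$. Each vertex of $R$ has at most one neighbor in $V_1\cup V_2$. Also $N(V_3)\subseteq R$, so $|R|\ge2$. Stop the process as soon as only two vertices of $R$ remain. The surviving vertices of $V_3$ now have degree at most two, and we delete them as well. What is left is the block with two extra vertices, each of degree at most one.

By~\eqref{eq:P}, the block alone has
\[
\Psi=\frac23+\frac1{a+1}+\frac1{b+1}+P(a,b)\ge\frac53+\frac1{a+1}.
\]
Each extra vertex adds its own term $1/6$, lowers a part term by at most $\frac1{(a+1)(a+2)}$, and lowers the term of at most one block vertex by at most $\frac1{2(a+1)(a+2)}$. Hence
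\[
\Psi(K)\ge2+\frac1{a+1}-\frac3{(a+1)(a+2)}\ge2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:not-rich}
Let $K$ be admissible and not rich. If $K$ has no switch, then $\Phi(K)\ge2$. Otherwise it has exactly one switch, one neighbor of this switch is a leaf, and
\begin{equation}\label{eq:one-switch}
\Phi(K)\ge\frac{23}{12}+\frac1{2(d+1)},
\end{equation}
where $d$ is the degree of the other neighbor.
\end{lemma}

\begin{proof}
Number the parts so that $|N(V_3)|\le1$ and $N(V_3)\subseteq V_1$. There is no edge between $V_2$ and $V_3$, so Lemma~\ref{lem:two} applies if there is no switch. A switch $s$ must lie in $V_1$ and satisfy $N(V_3)=\{s\}$, so it is unique. Its neighbor in $V_3$ is a leaf, and all other vertices of $V_3$ are isolated. Thus the part term and the vertex terms of $V_3$ sum to at least $1/2+1/4$. The term of $s$ is $1/6$.

Let $v$ be the neighbor of $s$ in $V_2$, and put $a=|V_1|-1$ and $b=|V_2|$. Degrees are at most $b$ in $V_1\setminus\{s\}$ and at most $a$ in $V_2\setminus\{v\}$. The terms not yet counted, apart from that of $v$, therefore sum to at least
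\[
\frac1{a+2}+\frac1{b+1}+P(a,b)-\frac1{2(a+1)}\ge1,
\]
by~\eqref{eq:P} and $a+2\le2(a+1)$. Adding $3/4$, $1/6$ and the term of $v$ gives~\eqref{eq:one-switch}.
\end{proof}

Call an admissible graph \emph{exceptional} if it is not rich, has a switch, and has $d\ge3$ in Lemma~\ref{lem:not-rich}. Since $2(d+1)\le d(d+1)$, such a graph satisfies
\begin{equation}\label{eq:deficit}
\Phi(K)\ge2-\tau(d).
\end{equation}
Exceptional local graphs with charge below two do occur~\cite[Remark~3.6]{Zhang}. The next lemma gives the surplus that will pay for them.

\begin{lemma}\label{lem:surplus}
Let $K$ be admissible and not exceptional, and let $\ell$ be the number of leaves adjacent to a switch. Let $\Ss$ be a set of switches with pairwise disjoint neighborhoods, all of whose neighbors have degree at least three. Then
\[
\Phi(K)\ge2+\frac\ell{12}+\sum_{u\in N(\Ss)}\tau(\deg_K u).
\]
\end{lemma}

\begin{proof}
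If $K$ is not rich, apply Lemma~\ref{lem:not-rich}, which shows that $\Ss$ is empty. With no switch we have $\ell=0$ and $\Phi(K)\ge2$. With one switch, either $d=1$ and $\ell=2$, or $d=2$ and $\ell=1$. In both cases~\eqref{eq:one-switch} is the required bound.

If $K$ is rich, delete the members of $\Ss$ one at a time. When a switch in $V_i$ is deleted, its two neighbors still have their original degrees. They lie in the other two parts, and each keeps at least two neighbors in $V_i$. So the graph remains rich, and Lemmas~\ref{lem:delete} and~\ref{lem:rich} give
\[
\Psi(K)\ge2+\sum_{u\in N(\Ss)}\tau(\deg_K u).
\]
Finally, $\Phi(K)\ge\Psi(K)+\ell/12$, because a leaf has term $1/4$ in $\Phi$ and $1/6$ in $\Psi$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each edge $E\in\Hh$ the charge $\Phi(K_E)$, and call $E$ exceptional if $K_E$ is. By~\eqref{eq:total}, it suffices to move charge so that every edge ends with at least two.

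Let $E$ be exceptional. The unique switch of $K_E$ is adjacent to a leaf $F$ and to a vertex $G$ of degree $d\ge3$. We let $E$ receive $\tau(d)$ from one of these two edges.
\begin{enumerate}
\item[(i)] If $F$ is not exceptional, then $F$ pays. By Lemma~\ref{lem:local}(a) and~(c), $E$ is a leaf adjacent to a switch in $K_F$. The payment is less than $1/12$.
\item[(ii)] If $F$ is exceptional, then $G$ pays. By the same lemma, the unique switch of $K_F$ is adjacent to $E$ and $G$, and $E$ is a leaf there. Hence $\deg_{K_F}G\ge3$. Applying the lemma again, $K_G$ has a switch whose neighbors $E$ and $F$ both have degree at least three. In particular, $G$ is not exceptional. The payment is $\tau(\deg_{K_G}E)$.
\end{enumerate}
Exceptional edges pay nothing, so by~\eqref{eq:deficit} they end with charge at least two.

Now let $A$ be an edge that is not exceptional. Let $\Ss$ consist of the switches of $K_A$ whose two neighbors are exceptional edges of degree at least three in $K_A$. Their neighborhoods are pairwise disjoint. Indeed, if an exceptional edge $E$ were adjacent in $K_A$ to two switches $S$ and $S'$, then $K_E$ would have the two switches $S\sd A\sd E$ and $S'\sd A\sd E$, by Lemma~\ref{lem:local}(c).

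Each exceptional edge is paid once. Thus $A$ pays at most $1/12$ to each leaf of $K_A$ adjacent to a switch, at most $\tau(\deg_{K_A}E)$ to each $E\in N(\Ss)$, and nothing else. By Lemma~\ref{lem:surplus}, $A$ also ends with charge at least two. Therefore $2|\Hh|\le|\partial\Hh|+|D(\Hh)|$.
\end{proof}

\end{document}
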